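\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tb}{{\tilde\beta}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{On a direct proof of scalar-curvature gluing\\ across cone-like sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chru\'sciel and Delay on gluing smooth asymptotically Euclidean metrics across cone-like sets with interpolating scalar curvature, and we correct a condition on the decay exponents in its statement. The key estimate comes from a differential inequality along rays and one integration by parts.
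\end{abstract}

\section{Introduction}

Carlotto and Schoen~\cite{CS} discovered that a scalar-flat asymptotically Euclidean metric can be left unchanged inside a cone and made flat outside a slightly larger one. Chru\'sciel and Delay~\cite{CD} extended this to pairs of smooth metrics, to interpolated scalar curvature, and to more general gluing regions. Both papers follow Corvino~\cite{Corvino} in seeking the correction as a weight times $P^*N$, where $P$ is the linearised scalar-curvature operator. The difficulty is to prove that $P^*$ is coercive. In~\cite{CD} this takes three stages:
\begin{enumerate}
\item A weighted Poincar\'e inequality is proved near the boundary and then made global by logarithmic cut-offs, which leaves error terms on a compact set.
\item The error terms are removed by the general theory of~\cite{CD03}, up to the kernel of $P^*$, the space of static KIDs.
\item That kernel is shown to be trivial, using the asymptotics of KIDs and unique continuation.
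\end{enumerate}

We replace the three stages by a one-page direct argument. It starts from the observation that, along an outgoing ray,
\begin{equation}\label{idea}
 -\frac{d}{dr}\big(|N|+r|\partial N|\big)\le r|\partial^2N|\,,
\end{equation}
because the first-order terms cancel. Gronwall's lemma then absorbs curvature terms \emph{of any size}, and Hardy's inequality controls $N$ on the conical end. As the size of the lower-order terms does not matter, we may apply this estimate after any compactly supported diffeomorphism, and such diffeomorphisms carry every point of the gluing region into the end. An integration by parts takes care of the boundary. No compactness argument for sequences of functions and no study of KIDs is needed, and the constants depend on the metric only through bounds on its coefficients. The rest of the proof is also given in full; it uses only the Sobolev embedding and interior elliptic estimates on a ball.

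Our main result, Theorem~\ref{main}, is \cite[Theorem~3.1]{CD} with a corrected inequality between the decay exponents. Remark~\ref{exponents} shows that the printed statement is false in every case which the correction excludes, apart from a degenerate one which our proof also covers. The following consequence is derived in Section~\ref{applications}.

\begin{theorem}\label{cones}
Let $n\ge3$, $k>n/2$, $\epsilon>0$, and let $g_1,g_2$ be smooth metrics on $\R^n$ with $\partial^j(g_i-\delta)=O(r^{-\epsilon-j})$ for $j\le k+4$. Take two coaxial closed solid cones of different apertures in $(0,\pi)$, one in the interior of the other. Translate them far enough along their axis, or dilate them enough from a point outside the closure of the region between them. Then there is a smooth asymptotically Euclidean metric equal to $g_1$ outside the outer cone and to $g_2$ in the inner one, whose scalar curvature lies everywhere between $R(g_1)$ and $R(g_2)$.
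\end{theorem}

Several ingredients are not new. The variational ansatz and the rescaling of small balls come from~\cite{Corvino,CD03}. Radial Hardy inequalities are used in~\cite{CS,CD}, and deriving Hardy inequalities from the divergence of a vector field is a classical device, see~\cite{Mitidieri}. That $P^*N$ determines $(N,\partial N)$ through an ODE along curves is well known for static potentials. It underlies the ``recovery on curves'' method of Isett, Mao, Oh and Tao~\cite{IMOT}, which is the closest in spirit to Section~\ref{poincare}; they average over families of curves to build integral operators, whereas we need only~\eqref{idea}.

Another approach to conical gluing is due to Mao and Tao~\cite{MT}, see also~\cite{MOT}. It uses explicit right inverses of the flat linearised operator, treats the full constraint equations, and reaches the optimal decay, as does~\cite{LL}. We do not pursue those refinements. That approach requires mapping properties of singular integral operators and nearly flat data, and it does not yield the variational solution described in Theorem~\ref{main}.

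\section{Notation, conventions and standard estimates}\label{notation}

We fix integers $n\ge3$ and $k>n/2$. Points of $\R^n$ are written $y$ or $p$, the Euclidean metric is $\delta$, and tensors are identified with their Cartesian components. The symbols $\partial$ and $|\cdot|$ are Euclidean, and $\|\cdot\|$ without subscript is the norm of $L^2(\Omega,dy)$, where $\Omega\subset\R^n$ is open. We write $B_\nu=\{|y|<\nu\}$ and $B=B_1$. The notation $\approx$ means equality up to factors bounded above and below. The function $r>0$ is smooth on $\R^n$ and equals $|y|$ outside $B$.

As in~\cite{CD}, a metric is asymptotically Euclidean if it tends to $\delta$ at infinity. Set
\[
 [u]_b=\sum_{j\le k+4}\sup_\Omega r^{j-b}|\partial^ju|\,,
\]
which is the norm of the space $C^{k+4}_{r,r^{-b}}(\Omega)$ of~\cite{CD}. Let $\cM(M,\epsilon)$ be the set of smooth metrics $\gamma$ on $\overline\Omega$ with $\gamma\ge M^{-1}\delta$ and $[\gamma-\delta]_{-\epsilon}\le M$. The constant $M$ need not be small.

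Let $\phi>0$ be a smooth function on $\Omega$ which tends to zero at $\partial\Omega$. A smooth function $w>0$ is called a \emph{weight} if $\phi^j|\partial^jw|\le C_jw$ for all $j$. Products and real powers of weights are weights, and we assume that $\phi$ is one. Let $H^j_w$ be the space of $u\in H^j_{\rm loc}(\Omega)$ for which
\[
 \|u\|_{j,w}^2:=\sum_{i\le j}\|w\phi^i\partial^iu\|^2<\infty\,.
\]
Multiplication by a weight $w'$ is an isomorphism from $H^j_{ww'}$ onto $H^j_w$.

Since $\partial\phi$ is bounded, there is $c_0>0$ such that, for every $p\in\Omega$, the closed ball with centre $p$ and radius $\ell:=c_0\phi(p)$ lies in $\Omega$, and $1/2\le\phi/\phi(p)\le2$ on it. Put
\[
 u_p(\zeta)=u(p+\ell\zeta)\,,\qquad \zeta\in B\,.
\]
For a weight $w$, the functions $(w_p/w(p))^{\pm1}$ are bounded in each $C^j(B)$, uniformly in $p$. Hence, for fixed $0<\nu\le1$,
\begin{equation}\label{local}
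 w(p)^2\phi(p)^n\|u_p\|^2_{H^j(B_\nu)}\approx\sum_{i\le j}\int_{|y-p|<\nu\ell}w^2\phi^{2i}|\partial^iu|^2\,dy\,.
\end{equation}
For fixed $y$, the set of $p$ with $|y-p|<\nu c_0\phi(p)$ lies between two balls of radius $\approx\phi(y)$. So Fubini's theorem gives
\begin{equation}\label{global}
 \int_\Omega w(p)^2\|u_p\|^2_{H^j(B_\nu)}\,dp\approx\|u\|^2_{j,w}\,.
\end{equation}

Recall that $H^k(B)$ is a Banach algebra which embeds in $C^{0,\alpha}(\overline B)$ for some $\alpha\in(0,1)$. We also use interior elliptic regularity~\cite{ADN,Morrey}. Let $E$ be a real scalar linear operator of order four on $B_\nu$ with principal symbol at least $c|\xi|^4$, $c>0$, and let $\nu'<\nu$.
\begin{itemize}
\item[(E1)] If the coefficients are smooth and bounded in $C^k$, and $v\in L^2$, $Ev\in H^k$, then
\[
 \|v\|_{H^{k+4}(B_{\nu'})}\le C\big(\|Ev\|_{H^k(B_\nu)}+\|v\|_{L^2(B_\nu)}\big).
\]
\item[(E2)] If the coefficients are bounded in $C^{j,\alpha}$, and $v\in C^{4,\alpha}$, $Ev\in C^{j,\alpha}$, then
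\[
 \|v\|_{C^{j+4,\alpha}(B_{\nu'})}\le C\big(\|Ev\|_{C^{j,\alpha}(B_\nu)}+\|v\|_{C^0(B_\nu)}\big).
\]
\end{itemize}
In both statements the finiteness of the left-hand side is part of the conclusion, and $C$ depends on $E$ only through $c$ and the stated bounds.

\section{Gluing on sets which are conical at large distances}\label{gluing}

The setting is that of~\cite{CD}. The set $\Omega\subset\R^n$ is open, connected and unbounded, and its boundary is smooth with two components. For some $R_0\ge1$, the set $\Omega\setminus B_{R_0}$ is a union of rays $\{\rho\theta:\rho\ge R_0\}$, $|\theta|=1$. We choose a smooth defining function $x$ for $\partial\Omega$, positive in $\Omega$ and homogeneous of degree one outside $B_{R_0}$, and we put $t=x/r$. Thus $t$ is constant on the rays. Homogeneity and the compactness of $\overline\Omega\cap\overline B_{R_0}$ give
\begin{equation}\label{rt}
 |\partial^jr|\le C_jr^{1-j}\,,\qquad|\partial^jt|\le C_jr^{-j}\quad(j\ge0)\,,\qquad r^2|\partial t|^2+t\ge c>0\,.
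\end{equation}
For $\beta<0$, $s>0$ and $\sigma\in\R$ let
\[
 \phi=x^2/r=rt^2\,,\qquad\psi=r^{-n/2-\beta}\,t^\sigma e^{-s/t}\,.
\]
By \eqref{rt}, $\phi^j|\partial^j(1/t)|\le C_jt^{j-1}$, and $r$, $t$, $e^{1/t}$ are weights. So are, therefore, $\phi$ and $\psi$.

The weight $r/t$ tends to infinity as one leaves compact subsets of $\Omega$. Multiplying by cut-offs $\vartheta(m^{-1}\ln(r/t))$, $m\to\infty$, and mollifying, we see that $C_c^\infty(\Omega)$ is dense in $H^j_w$. For $j\le k+4$ the norms are equivalent to those built from the connection of any metric in $\cM(M,\epsilon)$. Thus $H^j_\psi$ is the space $\mathring H^j_{\phi,\psi}$ of~\cite{CD}. We abbreviate
\[
 \cX=\psi^2\phi^2H^{k+2}_\psi=H^{k+2}_{1/(\phi^2\psi)}\,,\qquad\cY=\psi^2H^k_\psi=H^k_{1/\psi}\,.
\]
By \eqref{local}, every $h\in\cX$ satisfies
\begin{equation}\label{omega}
 \|h_p\|_{H^{k+2}(B)}\le C\omega(p)\|h\|_\cX\,,\qquad
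 \omega:=\phi^{2-n/2}\psi=r^{2-n-\beta}\,t^{\sigma+4-n}e^{-s/t}\,.
\end{equation}
The right-hand side of \eqref{local} tends to zero as $r(p)\to\infty$, so the Sobolev embedding also gives
\begin{equation}\label{decay}
 \partial^jh=o(\phi^{-j}\omega)=o(r^{2-n-\beta-j})\qquad\text{for } j<k+2-n/2\,.
\end{equation}

Let $\chi:\overline\Omega\to[0,1]$ be smooth, constant on the rays, equal to one near one component of $\partial\Omega$ and to zero near the other. Given metrics $g$ and $\hat g$, put
\[
 g_\chi=\chi\hat g+(1-\chi)g\,,\qquad R_\chi=\chi R(\hat g)+(1-\chi)R(g)\,,\qquad\delta R_\chi=R_\chi-R(g_\chi)\,.
\]
The linearisation of the scalar curvature at $\gamma$ and its formal adjoint are
\[
 P_\gamma h=\nabla^i\nabla^jh_{ij}-\Delta\tr h-\langle\Ric,h\rangle\,,\qquad
 P^*_\gamma N=\nabla\nabla N-(\Delta N)\gamma-N\Ric\,.
\]

\begin{theorem}\label{main}
Let $\epsilon,M,s>0$, $\sigma\in\R$, $\beta\in[2-n,0)$ and
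\begin{equation}\label{condition}
 \tb<2-n-\beta\,.
\end{equation}
There are constants $\eta_0,\kappa,C>0$ with the following property. For every $g\in\cM(M,\epsilon)$ and every smooth metric $\hat g$ on $\overline\Omega$ with $\eta:=[\hat g-g]_\tb\le\eta_0$, there is exactly one tensor field
\begin{equation}\label{form}
 h=\phi^4\psi^2P^*_{g_\chi}N\in\cX\,,\qquad N\in H^{k+4}_\psi\,,
\end{equation}
with $\|h\|_\cX\le\kappa$ such that
\begin{equation}\label{equation}
 R(g_\chi+h)=\chi R(\hat g)+(1-\chi)R(g)\,.
\end{equation}
It satisfies $\|h\|_\cX\le C\|\delta R_\chi\|_\cY\le C^2\eta$. It is smooth, its extension by zero across $\partial\Omega$ is smooth, and $g_\chi+h$ is an asymptotically Euclidean metric, with $h$ decaying as in \eqref{decay}.
\end{theorem}

\begin{remark}
Uniqueness is asserted near zero. This is also its meaning in~\cite{CD}, where $h$ comes from the inverse function theorem.
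\end{remark}

\begin{remark}\label{exponents}
In \cite[Theorem~3.1]{CD} the hypothesis printed in place of \eqref{condition} is $\tb<-\epsilon<\beta$. This implies \eqref{condition} when $\beta\le-(n-2)/2$, but not in general, and \eqref{condition} cannot be dispensed with. Indeed, let $2-n-\beta\le\tb<0$, and suppose that $\chi$ is not locally constant outside $B_{R_0}$, as happens between two cones. For $\hat g=g+\lambda r^\tb\delta$ with any small $\lambda\ne0$, the identity $P_\delta(u\delta)=(1-n)\Delta_\delta u$ gives
\[
 \delta R_\chi=(n-1)\lambda r^\tb\Delta_\delta\chi+o(r^{\tb-2})\,.
\]
On the spherical cross-section of $\Omega$ we have $\int\chi\Delta\chi=-\int|\nabla\chi|^2<0$, so $|\delta R_\chi|\approx r^{\tb-2}\ge r^{-n-\beta}$ far out on some ray. But \eqref{decay} gives $R(g_\chi+h)-R(g_\chi)=o(r^{-n-\beta})$ for every $h\in\cX$. Hence \eqref{equation} has no solution in $\cX$.

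If instead $\chi$ is locally constant outside $B_{R_0}$, then $\delta R_\chi$ has bounded support, and the proof below works for every $\tb<0$. We thus recover the printed statement whenever it is true. When it is not, the two metrics can still be glued: Theorem~\ref{main} applies with $2-n-\beta$ in place of $\beta$ and yields $h=o(r^\beta)$.
\end{remark}

\begin{proof}[\sc Proof of Theorem~\ref{main}]
Put $\gamma=g_\chi$, $P=P_\gamma$ and $q=\hat g-g$. We have $\tb<0$ and $|\partial^j\chi|\le C_jr^{-j}$. So, for small $\eta_0$, the metrics $g+\lambda q$ and $g+\lambda\chi q$, $0\le\lambda\le1$, lie in a fixed class $\cM(M',\epsilon')$ with $\epsilon'=\min(\epsilon,-\tb)$. From
\[
 \delta R_\chi=\int_0^1\big(\chi P_{g+\lambda q}q-P_{g+\lambda\chi q}(\chi q)\big)\,d\lambda
\]
we get $|\partial^j\delta R_\chi|\le C\eta r^{\tb-2-j}$ for $j\le k$. Moreover $\delta R_\chi=0$ for $t$ below a fixed positive constant, and elsewhere $\psi\approx r^{-n/2-\beta}$, $\phi\approx r$. Hence \eqref{condition} gives $\|\delta R_\chi\|_\cY\le C\eta$.

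\medskip\noindent\emph{The linear equation.}
Taking the trace of $P^*N$ and solving for the Hessian, we find
\[
 \nabla\nabla N=P^*N+N\Ric-\frac{\tr P^*N+NR(\gamma)}{n-1}\,\gamma\,.
\]
Therefore $|\partial^2N|\le C|P^*N|+Cr^{-2-\epsilon'}(|N|+r|\partial N|)$. Proposition~\ref{key} below and density give
\[
 \|N\|_{2,\psi}\le C\|\phi^2\psi P^*N\|\,,\qquad N\in H^2_\psi\,.
\]
Thus $\int_\Omega\phi^4\psi^2\langle P^*N,P^*N'\rangle_\gamma\,d\mu_\gamma$ is an equivalent scalar product on $H^2_\psi$. By the Riesz theorem, for each $f\in\cY$ there is a unique $N\in H^2_\psi$ with
\begin{equation}\label{linear}
 Ph=f\,,\qquad h=\phi^4\psi^2P^*N\,,
\end{equation}
in the sense of distributions, and $\|N\|_{2,\psi}\le C\|f\|_\cY$.

Now rescale at $p\in\Omega$. The metrics $\gamma_p$ are uniformly positive and bounded in $C^{k+4}(B)$, and $R(\gamma_p+h_p)=\ell^2R(\gamma+h)_p$. With
\[
 v=c_0^{-2}(\phi^2\psi^2)(p)\,N_p\,,\qquad m=(\phi^4\psi^2)_p/(\phi^4\psi^2)(p)\,,
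\]
the system \eqref{linear} becomes
\begin{equation}\label{rescaled}
 P_{\gamma_p}h_p=\ell^2f_p\,,\qquad h_p=mP^*_{\gamma_p}v\,.
\end{equation}
This is a fourth-order equation for $v$, with principal symbol $(n-1)m|\xi|^4_{\gamma_p}$ and coefficients bounded in $C^k(B)$. Applying (E1) and dividing by $(\phi^2\psi)(p)$, we obtain
\[
 \psi(p)\|N_p\|_{H^{k+4}(B_{1/2})}\le C\big(\psi(p)\|N_p\|_{L^2(B)}+\psi(p)^{-1}\|f_p\|_{H^k(B)}\big).
\]
Square this and integrate in $p$. By \eqref{global}, $\|N\|_{k+4,\psi}\le C\|f\|_\cY$. Consequently $Sf:=h$ defines a bounded operator $S:\cY\to\cX$, and $Sf$ is the only tensor of the form \eqref{form} with $Ph=f$.

\medskip\noindent\emph{The nonlinear equation.}
Let $Q(h)=R(\gamma+h)-R(\gamma)-Ph$. The function $R(\gamma_p+u)$ is a polynomial in $(\gamma_p+u)^{-1}$ and the first two derivatives of $\gamma_p+u$. Since $H^k(B)$ is an algebra, $u\mapsto R(\gamma_p+u)$ is a smooth map from a fixed small ball about zero in $H^{k+2}(B)$ to $H^k(B)$, with second derivative bounded uniformly in $p$. As $\beta\ge2-n$, the function $\omega$ in \eqref{omega} is bounded. So, for small $\kappa$ and $\|h\|_\cX,\|h'\|_\cX\le\kappa$, both $\gamma+h$ and $\gamma+h'$ are metrics, and
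\[
 \ell^2\|(Q(h)-Q(h'))_p\|_{H^k(B)}\le C\kappa\|(h-h')_p\|_{H^{k+2}(B)}\,.
\]
Dividing by $(\phi^2\psi)(p)$ and using \eqref{global}, we get $\|Q(h)-Q(h')\|_\cY\le C\kappa\|h-h'\|_\cX$.

The solutions of \eqref{form}--\eqref{equation} with $\|h\|_\cX\le\kappa$ are exactly the fixed points of
\[
 h\mapsto S\big(\delta R_\chi-Q(h)\big)
\]
in that ball. Choosing first $\kappa$ and then $\eta_0$ small, we make this a $\frac12$-contraction of the ball into itself. Existence, uniqueness and the bound on $\|h\|_\cX$ follow. By \eqref{decay}, $g_\chi+h$ is asymptotically Euclidean.

\medskip\noindent\emph{Smoothness.}
Let $p$ range over a bounded subset of $\Omega$. Then $\gamma_p$, $m$ and $(\delta R_\chi)_p$ are bounded in every $C^j(B)$. By \eqref{local} and the Sobolev embedding, the function $v$ attached to our solution satisfies $\|v\|_{C^{4,\alpha}(B)}\le C\omega(p)$. The scalar curvature is affine in the second derivatives of the metric, with coefficients $a$ depending on the metric alone. Hence \eqref{equation} can be written
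\[
 a(\gamma_p+h_p)\cdot\partial^2h_p+b_1\cdot\partial h_p+b_0\cdot h_p=\ell^2(\delta R_\chi)_p\,,
\]
where $b_0,b_1$ are smooth functions of $\gamma_p,\partial\gamma_p,\partial^2\gamma_p,h_p,\partial h_p$. Insert $h_p=mP^*_{\gamma_p}v$ outside the coefficients $a,b_1,b_0$. We obtain a linear fourth-order equation for $v$ whose coefficients contain at most three derivatives of $v$. For small $\kappa$ it is uniformly elliptic, its principal symbol being close to that of \eqref{rescaled}.

A bound on $v$ in $C^{j+3,\alpha}$ bounds the coefficients in $C^{j,\alpha}$, and then (E2) bounds $v$ in $C^{j+4,\alpha}$ on a slightly smaller ball. By induction from $j=1$,
\[
 \|v\|_{C^{j+4,\alpha}(B_{1/2})}\le C_j\big(\omega(p)+\|\ell^2(\delta R_\chi)_p\|_{C^{j,\alpha}(B)}\big)\qquad\text{for all }j\,.
\]
So $h$ is smooth in $\Omega$. For small $t(p)$ the last term vanishes, whence $|\partial^jh|\le C_j\phi^{-j}\omega$. Because of the factor $e^{-s/t}$, all derivatives of $h$ vanish at $\partial\Omega$ faster than any power of $x$, and the extension by zero is smooth.
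\end{proof}

\section{Beyond conical sets}

The argument also covers the deformed cones of \cite[Section~4]{CD}. This section is not used elsewhere.

\begin{theorem}
Let $\Psi$ be a diffeomorphism from a neighbourhood of $\overline\Omega$ onto an open subset of $\R^n$ such that, on $\overline\Omega$,
\[
 r\circ\Psi\approx r\,,\qquad|(\partial\Psi)^{-1}|\le C\,,\qquad|\partial^j\Psi|\le Cr^{1-j}\quad(1\le j\le k+5)\,.
\]
Then Theorem~\ref{main} holds on $\Psi(\Omega)$, with $r$, $x$ and $\chi$ composed with $\Psi^{-1}$.
\end{theorem}

\begin{proof}[\sc Proof]
By the chain rule, \eqref{rt} and the bounds on $\chi$ persist for $j\le k+5$, and for all $j$ on bounded sets. No more derivatives than these are used. The rays themselves enter only in Step~1 of the proof of Proposition~\ref{key}. There one follows the curves $\rho\mapsto\Psi(\rho\theta)$, whose speed is at most some $\Lambda\ge1$, and takes $Z=|N|+\Lambda\rho|\partial N|$. Then $-Z'\le\Lambda^2\rho|\partial^2N|$, the volume element is $\approx\rho^{n-1}d\rho\,d\theta$, and only the constants change.
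\end{proof}

An example, for any $\lambda\in\R$, is the logarithmic rotation through the angle $\lambda\ln(1+|y|^2)$ in a coordinate plane.

\section{A weighted Poincar\'e inequality}\label{poincare}

The estimate used in Section~\ref{gluing} involves no metric other than $\delta$. We keep $\Omega$, $\phi$ and $\psi$ as defined there, with $\beta<0$ and $s>0$.

\begin{proposition}\label{key}
For all $\epsilon>0$ and $M\ge0$ there is a constant $C$ such that, whenever $N\in C_c^\infty(\Omega)$ and $0\le F\in C_c(\Omega)$ satisfy
\begin{equation}\label{star}
 |\partial^2N|\le F+Mr^{-2-\epsilon}\big(|N|+r|\partial N|\big)\,,
\end{equation}
we have $\|N\|_{2,\psi}\le C\|\phi^2\psi F\|$.
\end{proposition}

\begin{proof}[\sc Proof]
Write $Z=|N|+r|\partial N|$ and $I=\|\phi^2\psi F\|$, and let $\tau>0$.

\medskip\noindent\emph{Step 1: the end.}
On a ray $\{\rho\theta:\rho\ge R_0\}$ in $\Omega$, the function $Z$ is Lipschitz and vanishes for large $\rho$. Almost everywhere,
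\[
 -Z'\le|\partial N|-|\partial N|+\rho|\partial^2N|\le\rho F+M\rho^{-1-\epsilon}Z\,.
\]
Since $R_0\ge1$, Gronwall's lemma gives $Z\le e^{M/\epsilon}G$, where $G(\rho)=\int_\rho^\infty\lambda F(\lambda\theta)\,d\lambda$. As $\beta<0$, Hardy's inequality reads
\[
 \int_{R_0}^\infty\rho^{-2\beta-1}G^2\,d\rho\le\beta^{-2}\int_{R_0}^\infty\rho^{-2\beta+1}(G')^2\,d\rho=\beta^{-2}\int_{R_0}^\infty\rho^{-2\beta+3}F^2\,d\rho\,.
\]
On the rays with $t\ge\tau$ we have $\psi^2dy\approx\rho^{-2\beta-1}d\rho\,d\theta$ and $\phi\approx\rho$. Integration over these rays yields
\begin{equation}\label{end}
 \|\psi Z\|_{L^2(\{t\ge\tau\}\setminus B_{R_0})}\le C_\tau I\,.
\end{equation}

\medskip\noindent\emph{Step 2: the core.}
Fix a ball $U$ with compact closure in $\Omega\setminus\overline B_{R_0}$, and let $p\in\Omega$. Since $\Omega$ is connected, there is a diffeomorphism $\Phi$ of $\Omega$, equal to the identity outside a compact set, with $p\in\Phi(U)$: take the flow of a compactly supported vector field tangent to an arc from $U$ to $p$. Composition with $\Phi$ changes the weights by bounded factors, and $\partial^2\Phi$ has compact support. By the chain rule, $N\circ\Phi$ therefore satisfies \eqref{star} with $F$ replaced by $CF\circ\Phi$ and with a larger $M$, both constants depending on $\Phi$ but not on $N$ or $F$.

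Step 1 holds for every $M$. Applied to $N\circ\Phi$ on $U$, it gives $\|\psi Z\|_{L^2(\Phi(U))}\le C_\Phi I$. Finitely many sets $\Phi(U)$ cover the compact set $\{t\ge\tau\}\cap\overline B_{R_0}$. Together with \eqref{end}, this proves
\begin{equation}\label{interior}
 \|\psi Z\|_{L^2(\{t\ge\tau\})}\le C_\tau I\,.
\end{equation}

\medskip\noindent\emph{Step 3: the boundary.}
Let $w=r^at^be^{-s/t}$ with $a,b\in\R$, and consider the vector field $Y=w^2r^2t^2\,\partial t$. By \eqref{rt},
\[
 |Y|\le Cw^2\phi\,,\qquad\Div Y=w^2\big(2sr^2|\partial t|^2+O(t)\big)\ge w^2(c-Ct)\,,
\]
with $c>0$. If $u$ is smooth, compactly supported and vector-valued, then $\int|u|^2\Div Y=-2\int u\cdot\partial_Yu$. The Cauchy--Schwarz inequality now gives $c\|wu\|^2\le C\|wu\|(\|w\phi\,\partial u\|+\|twu\|)$, that is,
\[
 \|wu\|\le C\big(\|w\phi\,\partial u\|+\|twu\|\big).
\]
Apply this to $(w,u)=(\psi,N)$ and to $(w,u)=(\phi\psi,\partial N)$. With $W=|N|+\phi|\partial N|$ we obtain
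\[
 \|N\|_{2,\psi}\le C\big(\|\phi^2\psi\,\partial^2N\|+\|t\psi W\|\big).
\]
Since $\phi=rt^2$, hypothesis \eqref{star} implies $\phi^2|\partial^2N|\le\phi^2F+CtW$. Hence $\|N\|_{2,\psi}\le C_1(I+\|t\psi W\|)$, with $C_1$ independent of $\tau$. Split the last norm at $t=\tau$, use $tW\le CZ$ on $\{t\ge\tau\}$, and apply \eqref{interior}:
\[
 \|N\|_{2,\psi}\le2C_1\tau\|N\|_{2,\psi}+C_\tau I\,.
\]
The choice $\tau=1/(4C_1)$ finishes the proof.
\end{proof}

\section{Applications}\label{applications}

We now deduce Theorem~\ref{cones}. Choose a point $o$ on the axis strictly between the two vertices. Take the region between the cones with vertex $o$ and the given apertures, add a small ball about $o$, and round off the corners. The result is $o+\Omega$, with $\Omega$ as in Section~\ref{gluing}. Its closure lies between the given cones and separates them.

After the translation or dilation this region becomes $A(\Omega)$, where $A(y)=\lambda y+a$ and $\lambda\ge1$. In both cases $|A(y)|\ge c(\lambda r+|a|)$ on $\overline\Omega$ once $\lambda+|a|$ is large. The metrics $g_i'=\lambda^{-2}A^*g_i$ then satisfy
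\[
 |\partial^j(g_i'-\delta)|\le Cr^{-j}(\lambda r+|a|)^{-\epsilon}\,,\qquad j\le k+4\,.
\]
So $[g_i'-\delta]_{-\epsilon'}\to0$ as $\lambda+|a|\to\infty$, for every $\epsilon'\in(0,\epsilon)$.

Take $\tb=-\epsilon'$ and $\beta=2-n+\mu$ with $0<\mu<\min(\epsilon',n-2)$, and let $\chi=1$ on the side of the inner cone. The constant $\eta_0$ in Theorem~\ref{main} is uniform over $\cM(M,\epsilon')$, so that theorem applies to $g=g_1'$ and $\hat g=g_2'$ for large $\lambda+|a|$. Undoing $A$ and the rescaling gives the metric of Theorem~\ref{cones}. It approaches $\delta$ as $o(r^{-\mu})$, and it is scalar-flat if $g_1$ and $g_2$ are. Only the asymptotic region has been modified, so the same construction works in an end of any asymptotically Euclidean manifold.

\end{document}
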